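\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Explicit singular solutions]{Explicit singular solutions to complex parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mooney's theorem on blowup for linear uniformly parabolic equations with complex coefficients. One closed formula covers all dimensions $n \geq 2$ and the full range of blowup rates.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns complex-valued solutions of
\begin{equation}\label{Equation}
 u_t - \dv(A(x,t)\nabla u) = 0, \qquad (x,t) \in \R^n \times \R.
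\end{equation}
The matrix $A$ is complex and measurable, and there are constants $\lambda, \Lambda > 0$ such that at every point
\begin{equation}\label{Ellipticity}
 \re\,(A\xi \cdot \overline{\xi}) \geq \lambda|\xi|^2, \qquad |A\xi| \leq \Lambda|\xi| \qquad \text{for all } \xi \in \C^n.
\end{equation}
Solutions are understood distributionally, with $u$ and $\nabla u$ locally square integrable.

For real $A$, solutions are H\"older continuous by Nash's theorem \cite{Na}. For complex $A$ the energy estimates still give $\nabla u \in L^{2+\delta}_{loc}$ and $u \in L^{\infty}_{loc,t}(L^{2+\delta}_{loc,x})$ for a small $\delta > 0$ (see \cite{GS}, \cite{NS}), but continuity is lost. Time-independent counterexamples are due to Maz'ya, Nazarov and Plamenevskii \cite{MNP} for $n \geq 5$ and to Frehse \cite{F} for $n \geq 3$. Blowup from smooth data was found by Frehse and Meinel \cite{FM} for $n \geq 3$, and by Mooney \cite{M1} for $n = 2$. In \cite{M2} Mooney then constructed, for all $n \geq 2$, self-similar solutions which show that $\delta$ can be arbitrarily small. These have since been applied to maximal regularity \cite{BMV} and to parabolic Riesz transforms \cite{BEK}. Recently Auscher, Egert and Kosmala \cite{AEK} obtained sharp examples for $n = 1$.

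In \cite{M2} the self-similar profile is defined piecewise, and the coefficients are found by integrating a system of ODEs. The main work is to show that they are bounded. This is done in three cases, two of which require tuning parameters so that an unbounded term cancels exactly. In \cite{AEK} two explicit profiles are joined by solving a control problem for a Riccati equation along a path made of three pieces.

Our aim is to prove the main theorem of \cite{M2} with no ODE, gluing or case distinction. We insert an explicit profile into an equation with \emph{constant} coefficients, and regard the error as a potential. If this potential decays quadratically and has nonnegative real part, it can be traded for diffusion in the directions tangent to spheres. The decay will be evident, and the sign comes from completing a square.

\section{Results}
Following \cite{M2}, we look for solutions of the form
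\begin{equation}\label{Ansatz}
 u(x,t) = (-t)^{-\frac{\mu+i}{2}}\, w\big(x/\sqrt{-t}\big), \qquad t < 0.
\end{equation}
By the chain rule, $u$ solves (\ref{Equation}) with coefficients $A(x/\sqrt{-t})$ if
\begin{equation}\label{Profile}
 \dv(A(x)\nabla w) = \tfrac{1}{2}\big((\mu + i)w + x \cdot \nabla w\big) \quad \text{in } \R^n.
\end{equation}
The behavior of $u$ as $t \to 0^-$ is determined by that of $w$ at infinity. We ask that
\begin{equation}\label{Asymptotics}
 w = |x|^{-\mu} g(x/|x|)\, e^{-i\log|x|}\big(1 + \mathcal{E}(|x|^{-2})\big) \quad \text{for } |x| \geq 1,
\end{equation}
where $g \in C^{\infty}(S^{n-1})$, and $\mathcal{E}$ is smooth and vanishes at $0$. The following is \cite[Theorem 2.1]{M2}, with the addition that $w$ and $A$ are analytic.

\begin{thm}\label{Main}
Let $n \geq 2$ and $0 \leq 2\mu < n$. There exist a matrix field $A$ satisfying (\ref{Ellipticity}) and a function $w \not\equiv 0$, both real analytic on $\R^n$, for which (\ref{Profile}) and (\ref{Asymptotics}) hold.
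\end{thm}

\noindent The entries of our $A$ are rational functions, and the solution (\ref{Ansatz}) is
\begin{equation}\label{Formula}
 u(x,t) = \frac{x_1}{(|x|^2 - t)^{\frac{\mu+1+i}{2}}}\, \exp\left(\frac{(\mu+2)^2}{2(n-2\mu)} \cdot \frac{-t}{|x|^2 - t}\right).
\end{equation}
The range of $\mu$ cannot be enlarged to include any $\mu \geq n/2$, by the Liouville theorem \cite[Theorem 2.3]{M2}. As in \cite{M2}, the sharpness of higher integrability follows:

\begin{cor}\label{Sharpness}
Let $n \geq 2$ and $\delta > 0$. Some equation (\ref{Equation}) satisfying (\ref{Ellipticity}) has a solution on $\R^{n+1}$ that is smooth for $t < 0$ and satisfies
$$\lim_{t \to 0^-} \|u(\cdot,t)\|_{L^{2+\delta}(B_1)} = \infty, \qquad \lim_{t \to 0^-} \|\nabla u\|_{L^{2+\delta}(B_1 \times (-1,t))} = \infty.$$
\end{cor}

Several ingredients are borrowed. From \cite{M2} we take the plan of choosing $w$ first and $A$ afterwards, the factor $x_1$, and the separation of $A$ into radial and tangential parts. The last two already appear in the elliptic examples of Meyers \cite{Me} and Serrin \cite{Se}. That a symmetric imaginary part does not affect ellipticity was exploited in \cite{F} and \cite{M2}. Our profile is a variant of the analytic one suggested, without details, in \cite[Remark 3.4]{M2}; we use an exponential correction in place of an additive one. Reading off a coefficient from the equation and then checking only its real part is also a step in \cite{AEK}.

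The simplification comes from a different choice of unknown. In \cite{M2} the real part of $A$ is a constant multiple of $I$, so the radial coefficient has to solve an ODE. We instead make the radial coefficient constant and leave the whole complex tangential coefficient free. The equation then determines it algebraically, and only an inequality remains.

\vspace{2mm}

Theorem \ref{Main} is proved in Section \ref{MainSection} and Corollary \ref{Sharpness} in Section \ref{BlowupSection}. Section \ref{Questions} raises two questions.

\section{Proof of Theorem \ref{Main}}\label{MainSection}

\subsection{Reduction to an Inequality}

\begin{lem}\label{Absorption}
Let $n \geq 2$ and let $a \in \C$ have positive real part. Let $V$ be a smooth radial function on $\R^n$ such that $\re V \geq 0$ and $|x|^2V$ is bounded. Then
\begin{equation}\label{Coefficients}
 A = aI + \frac{V}{n-1}\big(|x|^2 I - x \otimes x\big)
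\end{equation}
satisfies (\ref{Ellipticity}), and for $w = x_1 f$ with $f$ smooth and radial we have
$$\dv(A\nabla w) = a\Delta w - Vw.$$
\end{lem}

\begin{proof}
The matrix $T = |x|^2I - x \otimes x$ is real and symmetric, and $0 \leq T \leq |x|^2 I$. This gives (\ref{Ellipticity}) with $\lambda = \re a$ and $\Lambda = |a| + \sup |x|^2|V|$. Since $Tx = 0$ and $f$ is radial, $T\nabla w = fTe_1$. The vector field $Te_1 = |x|^2e_1 - x_1x$ is orthogonal to $x$ and has divergence $-(n-1)x_1$. As $Vf$ is radial, we conclude that
\[
\dv(VT\nabla w) = Vf\,\dv(Te_1) = -(n-1)Vw. \qedhere
\]
\end{proof}

\subsection{The Profile}
Put
$$h = \frac{1}{1+|x|^2}, \qquad q = |x|^2h = 1-h, \qquad p = \mu + 1 + i, \qquad m = p + kh,$$
where $k > 0$ is a constant to be fixed below. We take
\begin{equation}\label{Definition}
 w = x_1f, \qquad f = h^{p/2}e^{kh/2}.
\end{equation}
From $\nabla h = -2h^2x$ we get
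$$\nabla f = -hmf\,x, \qquad x \cdot \nabla(hm) = -2hq(m + kh).$$
The first identity gives $x \cdot \nabla w = (1 - qm)w$, that is,
\begin{equation}\label{FirstOrder}
 (\mu+i)w + x \cdot \nabla w = h(p - kq)\,w.
\end{equation}
Together the two identities give $\Delta f = h\big(qm^2 + 2q(m+kh) - nm\big)f$. Since $\Delta w = x_1\Delta f + 2\partial_1 f$, we obtain
\begin{equation}\label{SecondOrder}
 \Delta w = hQ\,w, \qquad Q := q(m^2 + 2m + 2kh) - (n+2)m.
\end{equation}
Now $\im m = 1$ and $\re m = \mu + 1 + kh \geq 1$, so $\re(m^2) \geq 0$. Hence
\begin{equation}\label{Parts}
 \im Q = 2q(\mu + 2 + kh) - (n+2), \qquad \re Q \geq -(n+2)(\mu+1+k).
\end{equation}

\subsection{Proof of Theorem \ref{Main}}
\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Let $\sigma = n - 2\mu > 0$, and set
$$k = \frac{(\mu+2)^2}{\sigma}, \qquad \varepsilon = \frac{\sigma}{8(n+2)(\mu+1+k)}, \qquad a = \varepsilon + \frac{i}{4}.$$
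By (\ref{FirstOrder}) and (\ref{SecondOrder}), the function (\ref{Definition}) satisfies
\begin{equation}\label{Potential}
 a\Delta w - Vw = \tfrac{1}{2}\big((\mu+i)w + x \cdot \nabla w\big), \qquad V := h\big(aQ - \tfrac{1}{2}(p - kq)\big).
\end{equation}
The function $V/h$ is a polynomial in $h \in (0,1]$, so $V$ is smooth and radial and $|x|^2V$ is bounded. Using (\ref{Parts}) and $q - qh = q^2$ we find
\begin{align*}
 4\re V/h &= 4\varepsilon \re Q - \im Q - 2(\mu + 1 - kq) \\
 &= 4\varepsilon\re Q + \sigma - 2(\mu+2)q + 2kq^2 \\
 &\geq \frac{\sigma}{2} - 2(\mu+2)q + 2kq^2 = \frac{\big(\sigma - 2(\mu+2)q\big)^2}{2\sigma} \geq 0.
\end{align*}
Lemma \ref{Absorption} therefore applies: the matrix (\ref{Coefficients}) satisfies (\ref{Ellipticity}), and (\ref{Potential}) is exactly the equation (\ref{Profile}). Both $w$ and $A$ are real analytic on $\R^n$. Finally, substituting $h = s/(1+s)$ with $s = |x|^{-2}$ in (\ref{Definition}) gives (\ref{Asymptotics}), with
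\[
 g(\nu) = \nu_1, \qquad \mathcal{E}(s) = (1+s)^{-p/2}\exp\left(\frac{ks}{2(1+s)}\right) - 1. \qedhere
\]
\end{proof}

\begin{rem}
The choices can be motivated as follows. Take $a = i/4$ and $w = x_1\varphi(|x|)h^{i/2}$ with any smooth radial amplitude $\varphi > 0$, and let $L = 1 + |x|\varphi'/\varphi$. The potential defined by the first equation in (\ref{Potential}) then satisfies
$$4\re V/h = n - 2\mu - 2q - 2|x|^2(\mu + L).$$
The value $i/4$ is the one for which $\varphi$ drops out at the origin, leaving exactly $n - 2\mu$. The factor $e^{kh/2}$ adds $2kq^2$ to the right side, which keeps it positive elsewhere. There is then room to add a small real part to $a$.
\end{rem}

\begin{rem}
The entries of $A$ are polynomials in $h$ and the products $hx_jx_l$. From this and (\ref{Definition}) we see that $|D^jA| \leq C_j(1+|x|)^{-j}$ and $|D^jw| \leq C_j(1+|x|)^{-\mu-j}$ for all $j \geq 0$. These are the bounds on Mooney's example that are used in \cite{BMV}.
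\end{rem}

\section{Proof of Corollary \ref{Sharpness}}\label{BlowupSection}

\begin{proof}[{\bf Proof of Corollary \ref{Sharpness}}]
Let $\gamma = 2 + \delta$, and choose $\mu \in (0, n/2)$ so close to $n/2$ that $\gamma\mu > n$ and $\gamma(\mu+1) > n+2$. For $t < 0$ let $u$ be given by (\ref{Formula}), with coefficients $A(x/\sqrt{-t})$. When $-1 < t < 0$, integrating only over $B_{\sqrt{-t}}$ and rescaling gives a constant $c > 0$ such that
$$\int_{B_1}|u(x,t)|^{\gamma}\,dx \geq c\,(-t)^{\frac{n-\gamma\mu}{2}}, \qquad \int_{B_1}|\nabla u(x,t)|^{\gamma}\,dx \geq c\,(-t)^{\frac{n-\gamma(\mu+1)}{2}}.$$
The first exponent is negative and the second is less than $-1$, which proves both limits.

It remains to continue $u$ past $t = 0$. From (\ref{Formula}) we have
$$|u| \leq C|x|^{-\mu}, \qquad |\nabla u| \leq C(|x|^2 - t)^{-\frac{\mu+1}{2}}.$$
Since $2\mu < n$, both $u$ and $\nabla u$ are square integrable on bounded subsets of $\{t < 0\}$, and $u(\cdot,t) \to u_0 := x_1|x|^{-p}$ in $L^2_{loc}$ as $t \to 0^-$. For $t \geq 0$ take the coefficients to be $I$, and set $u = e^{t\Delta}u_0$. A smooth cutoff splits $u_0$ into an $L^2$ function and a bounded Lipschitz function. Thus $u$ and $\nabla u$ are square integrable on bounded subsets of $\{t > 0\}$, and $u(\cdot,t) \to u_0$ in $L^2_{loc}$ as $t \to 0^+$. The two traces at $t = 0$ agree, so (\ref{Equation}) holds in distributions on $\R^{n+1}$.
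\end{proof}

\section{Some Questions}\label{Questions}

\begin{enumerate}
 \item In our example $\lambda \geq c(n)\sigma^2$ and $\Lambda \leq C(n)\sigma^{-2}$, where $\sigma = n - 2\mu$. We have not tried to optimize these bounds. What is the largest ratio $\lambda/\Lambda$ for which Theorem \ref{Main} holds, to leading order as $\sigma \to 0$?

 \vspace{2mm}

 \item Lemma \ref{Absorption} needs a tangential direction, so it says nothing when $n = 1$. Can the one-dimensional examples of \cite{AEK} also be replaced by a single elementary formula?
\end{enumerate}

\end{document}
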